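# EXACT MINIMAX RISK AND SHARP ADAPTATION FOR THE FRACTIONAL ORDER OF A LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

We determine the asymptotic minimax risk, including its constant, for estimating the fractional order of a Lévy process from a low-frequency time series or from noisy option prices. For pure-jump processes the constant involves the root $C_*=3.591\ldots$ of $C\log C=C+1$. With a diffusion part it is the value of an explicit two-dimensional minimization. In each case the risk is attained by an estimator that uses none of the parameters of the model class. For pure-jump processes the result extends to high-frequency data in the range where the bias dominates.

**1. Introduction.** Lévy processes with infinitely many small jumps are standard models for log-prices. The activity of these jumps is measured by the fractional order, or Blumenthal–Getoor index, $\alpha$. In the usual models the jumps contribute a term

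$$\eta u^\alpha\tau(u),\qquad |\tau(u)-1|\le Lu^{-\kappa},$$

to minus the real part of the characteristic exponent at large frequencies $u$. One may estimate $\alpha$ from a time series, under the historical measure $\mathbb P$, or calibrate it from option prices, under the risk-neutral measure $\mathbb Q$.

The closest earlier work is Belomestny (2010), which treats both problems. For $\alpha\le\overline\alpha$, $\eta\le\overline\eta$ and $n$ low-frequency observations, its spectral estimator has error $O((\log n)^{-\kappa/\overline\alpha})$, with a cut-off depending on $\overline\alpha$, $\overline\eta$ and $\kappa$. The lower bound is stated with the exponent $\kappa/(\overline\alpha-s)$, $s\downarrow0$. Its proof uses Pólya's criterion, is written for $\alpha\le1$, and loses a factor $\log\log n$ in the separation of the hypotheses. With a diffusion part the rate $(\log n)^{-\kappa/2}$ is given. No constants are identified, and the data-driven procedure proposed there comes without a risk bound.

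Belomestny and Panov (2013a, 2013b) obtained rates in stochastic volatility and time-changed models. Reiß (2013) constructed tests on $\alpha$ for a general sampling step from a ratio of two filtered empirical exponents. For high-frequency data see Aït-Sahalia and Jacod (2009), Todorov (2015), Bull (2016) and Mies (2020). In deconvolution, Butucea, Matias and Pouet (2008) recover the index of stable noise on a grid. Exact constants under a dominating bias were found by Butucea and Matias (2005) for the noise level, and by Butucea and Tsybakov (2008) for the density. To our knowledge, neither the exact minimax risk nor a sharp adaptive estimator was known for the present problem.

We obtain both. For example, for $n$ observations of a pure-jump process at unit time steps, every $\overline\alpha\le2$ and every $\kappa>0$,

$$\inf_{\widehat\alpha}\sup\big(\mathrm E|\widehat\alpha-\alpha|^2\big)^{1/2}\sim C_*\kappa L\Big(\frac{2\overline\eta}{\log n}\Big)^{\kappa/\overline\alpha}.$$

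A single estimator attains this risk for all values of $\overline\alpha,\overline\eta,\kappa,L$. We prove the analogous statements for option data and for processes with a diffusion part.

Several tools are borrowed. Our two-frequency statistic is that of Press (1972), and the three-frequency version is a ratio of the type used by Reiß (2013). Cutting off where the empirical characteristic function reaches the noise level is an established device; see Duval and Kappus (2019). The frequencies are chosen by the duality of optimal recovery [Donoho (1994)], and the selection rule is a variant of that of Lepski (1990). As in Belomestny (2010) and Jacod and Reiß (2014), the lower bound uses exponents that agree at low frequencies. The new steps are the solution of the recovery problem, the realization of its extremal function by Lévy processes and by martingale models, and adaptation without loss in the constant.

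Sections 2 and 3 describe the models and the data. Section 4 deals with the characteristic function, Section 5 with the minimax risk, and Section 6 with adaptation. Proofs are in the Appendix.

**2. Lévy processes of a given fractional order.** Let $X$ be a Lévy process with triple $(\mu,a,\nu)$ and $\mathrm Ee^{\mathrm iuX_t}=e^{t\psi(u)}$. Put

$$\Psi(u)=-\operatorname{Re}\psi(u)=\frac{a^2u^2}2+\int(1-\cos ux)\,\nu(dx).$$

Fix $0<\underline\alpha<\overline\alpha\le2$, $0<\underline\eta<\overline\eta$, $\kappa,L>0$ and $u_*\ge1$. We assume

$$\Psi(u)=\frac{a^2u^2}2+\eta u^\alpha\tau(u),\qquad|\tau(u)-1|\le Lu^{-\kappa},\qquad u\ge u_*,\tag{2.1}$$

with $\alpha\in[\underline\alpha,\overline\alpha]\cap(0,2)$ and $\eta\in[\underline\eta,\overline\eta]$. Then $\alpha$ is the fractional order of $X$. We consider two classes $\mathcal A_d$, where $d$ counts the scalar nuisance parameters in (2.1).

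- In $\mathcal A_1$ we have $a=0$. Here we put $\overline a=0$.
- In $\mathcal A_2$ we have $0\le a\le\overline a$. Here we assume $\overline a>0$ and $\overline\alpha<2$.

REMARK 2.1. These are the classes of Belomestny (2010), with the remainder constant $L$ made explicit. That paper assumes $\kappa\le\alpha$ and also restricts the imaginary part of the jump exponent. Our lower bounds use symmetric Lévy measures, so the results hold with or without the latter restriction.

**3. Observations.**

3.1. *Time series data.* We observe $X_\Delta,\dots,X_{n\Delta}$ and put $\varepsilon=1/n$. In the low-frequency case $\Delta$ is fixed and we put $\rho=0$. For $d=1$ we also allow $\Delta=\Delta_n\le1$ with

$$\frac{\log(1/\Delta_n)}{\log n}\to\rho,\qquad 2\rho\kappa<\underline\alpha.$$

3.2. *Option data.* Now $e^{X_t}$ is the discounted price, $\Delta$ is a fixed maturity, and $\rho=0$. We add to the definition of $\mathcal A_d$ the conditions $\mathrm Ee^{X_\Delta}=1$ and $\mathrm Ee^{-X_\Delta}\le M$. The exponentially weighted option function is

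$$O(y)=\begin{cases}e^{-y}\,\mathrm E(e^{X_\Delta}-e^y)^+,&y\ge0,\\ e^{-y}\,\mathrm E(e^y-e^{X_\Delta})^+,&y<0.\end{cases}$$

For given points $y_0<\dots<y_n$ we observe

$$O_j=O(y_j)+\sigma_j\xi_j,\qquad j=1,\dots,n,$$

where the $\xi_j$ are independent and centered, with unit variance. Put $\delta_j=y_j-y_{j-1}$ and $A=\min(-y_0,y_n)$. The noise level is any known sequence $\varepsilon=\varepsilon_n\to0$ with

$$\sum_j\delta_j^2\sigma_j^2+\Big(\sum_j\delta_j^2\Big)^2+e^{-2A}\lesssim\varepsilon.$$

The noise level used by Belomestny (2010) satisfies this condition.

In both models we write

$$\ell=\tfrac12\log(1/\varepsilon).$$

Limits are taken as $n\to\infty$, and inequalities are asserted for large $n$. Order symbols and positive constants $c,C$ are uniform over the class.

**4. Estimation of the characteristic function.** We estimate $\phi=e^{\Delta\psi}$ under $\mathbb P$ and under $\mathbb Q$, respectively, by

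$$\widetilde\phi(u)=\frac1n\sum_{j=1}^ne^{\mathrm iu(X_{j\Delta}-X_{(j-1)\Delta})},\qquad\widetilde\phi(u)=1-u(u+\mathrm i)\sum_{j=1}^n\delta_jO_je^{\mathrm iuy_j}.$$

These are the estimators of Belomestny (2010). Put

$$\widetilde\Lambda=-\log|\widetilde\phi|,\qquad\Lambda=\Delta\Psi,\qquad\Lambda_0(u)=\Delta(a^2u^2/2+\eta|u|^\alpha).$$

The highest useful frequency will turn out to be the positive solution $U=U(a,\alpha,\eta)$ of

$$\Lambda_0(U)=\lambda:=(1-2\rho\kappa/\alpha)\ell.$$

The definitions give

$$v^{\underline\alpha}\le\Lambda_0(vu)/\Lambda_0(u)\le v^2,\qquad u>0,\ v\ge1,\tag{4.1}$$

$$\lambda\asymp\ell,\qquad U\gtrsim\sqrt\ell,\qquad\Delta U^\alpha\gtrsim1,\qquad\kappa\log U=\ell-\lambda+o(\ell).\tag{4.2}$$

If $\Delta$ is fixed, then also $U\le\ell^C$.

On the grid $\mathcal G=\{e^{j/\ell}:j=0,1,\dots\}$ define the cut-off at level $x$ by

$$\widehat U(x)=\sup\{u\in\mathcal G:\ |\widetilde\phi(v)|\ge e^{-x}\text{ for all }v\in\mathcal G\cap[1,u]\}.$$

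LEMMA 4.1. *There are events $\Omega$ with $\mathrm P(\Omega^c)=o(U^{-p})$ for every $p>0$ on which the following holds. For each fixed $c>0$, uniformly in $x\in[c\ell,\ell-2\sqrt\ell]$,*

$$\Lambda_0(\widehat U(x))=(1+o(1))x,\qquad\max_{u\in\mathcal G,\ u\le\widehat U(x)}|\widetilde\Lambda(u)-\Lambda(u)|\le2e^{x-\ell+\sqrt\ell}.$$

**5. Estimation of the fractional order.**

5.1. *Main idea.* Write $u=Ue^{-t}$ and $\gamma=2-\alpha$. To first order, a change in $(\eta,\alpha,a)$ alters $\Psi$ by $\eta u^\alpha$ times a function

$$q(t)=b_0+bt+b_1e^{-\gamma t},\qquad b_1=0\text{ if }d=1.\tag{5.1}$$

The *slope* $b$ is minus the change in $\alpha$. The remainder in (2.1) can hide any such function that is bounded by $LU^{-\kappa}e^{\kappa t}$ on the visible range $t\ge0$. So we look for the largest slope that fits inside this envelope.

5.2. *An extremal problem.* A *design* is a vector $\mathbf t$ with $0=t_0<\dots<t_d$. There are unique weights $w_i$ such that $\sum_iw_iq(t_i)=b$ for all $q$ of the form (5.1). For $d=1$ they are $w=(-1,1)/t_1$. For $d=2$ they are

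$$w=\frac{(\vartheta,\,-1-\vartheta,\,1)}{t_2-(1+\vartheta)t_1},\qquad\vartheta=\frac{1-e^{-\gamma(t_2-t_1)}}{e^{\gamma t_1}-1}<\frac{t_2-t_1}{t_1}.$$

Define

$$B(\mathbf t;\alpha,\kappa)=\sum_{i=0}^d|w_i|e^{\kappa t_i},\qquad K_d(\alpha,\kappa)=\inf_{\mathbf t}B(\mathbf t;\alpha,\kappa).$$

For $d=1$ these quantities do not depend on $\alpha$.

LEMMA 5.1. *Let $(\alpha,\kappa)$ range over a compact subset of $(0,2)\times(0,\infty)$.*

(i) *For each $C$, the sets $\{\mathbf t:B(\mathbf t;\alpha,\kappa)\le C\}$ lie in one compact set of designs. Hence the infimum is attained, and $K_d$ is positive and continuous.*

(ii) *There is a function $q$ of the form (5.1) with slope $K_d$ and $|q(t)|\le e^{\kappa t}$ for all $t\ge0$. Its coefficients are uniformly bounded.*

(iii) *$K_1=C_*\kappa$, attained at $e^{\kappa t_1}=C_*$. The constant $K_2$ is nondecreasing in $\alpha$.*

5.3. *Linearization.* For a level $x$ and a design $\mathbf t$, put $u_i=\widehat U(x)e^{-t_i}$. If $d=1$, let $\widetilde\alpha(x,\mathbf t)$ be the projection onto $[0,2]$ of

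$$t_1^{-1}\log\big(\widetilde\Lambda(u_0)/\widetilde\Lambda(u_1)\big).$$

If $d=2$, put $g_i=\widetilde\Lambda(u_i)/u_i^2$ and let $\widetilde\alpha(x,\mathbf t)$ be the solution $\beta\in(0,2)$ of

$$\frac{g_2-g_1}{g_1-g_0}=\frac{e^{(2-\beta)t_2}-e^{(2-\beta)t_1}}{e^{(2-\beta)t_1}-1}.\tag{5.2}$$

There is at most one solution. Here and below, an estimator whose definition fails is set equal to $1$.

LEMMA 5.2. *Write $\widetilde\Lambda(u_i)=\Delta\big(a^2u_i^2/2+\eta u_i^\alpha(1+\theta_i)\big)$ and $|\theta|=\max_i|\theta_i|$.*

(i) *Uniformly over compact sets of designs, as $|\theta|\to0$,*
$$|\widetilde\alpha(x,\mathbf t)-\alpha|\le\sum_i|w_i||\theta_i|+O(|\theta|^2).$$

(ii) *There are $c,C>0$ such that, if $0<h\le1$, all gaps $t_i-t_{i-1}$ are at least $h$, and $|\theta|\le ch^2$, then $|\widetilde\alpha(x,\mathbf t)-\alpha|\le Ch^{-2}|\theta|$.*

5.4. *Upper bounds.* Put

$$h=(\log\ell)^{-1/3},\qquad\widehat V=\widehat U(\ell/2).$$

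Let $\mathcal T$ be the finite set of designs whose gaps lie in $[h,1/h]\cap\ell^{-1}\mathbb Z$. Take the pilot estimate $\check\alpha=\widetilde\alpha(\ell/2,\mathbf t^\circ)$, where $t_i^\circ=i\lceil\ell\rceil/\ell$. For $k>0$, let $\mathbf t(k)$ be the lexicographically first minimizer of $B(\,\cdot\,;\check\alpha,k)$ in $\mathcal T$, and set

$$x(k)=\ell-2\sqrt\ell-(k+h)\log\widehat V,\qquad\widetilde\alpha_k=\widetilde\alpha(x(k),\mathbf t(k)).$$

We measure the error against the model-dependent quantity

$$r=r(a,\alpha,\eta)=K_d(\alpha,\kappa)\,L\,U(a,\alpha,\eta)^{-\kappa}.$$

THEOREM 5.3. *Under $\mathbb P$ and under $\mathbb Q$, for $d=1,2$ and every $p\ge1$,*

$$\limsup_{n\to\infty}\ \sup_{\mathcal A_d}\ r^{-p}\,\mathrm E|\widetilde\alpha_\kappa-\alpha|^p\le1.$$

5.5. *Lower bounds.* Under $\mathbb Q$, a lower bound requires that the data really contain noise of level $\varepsilon$. We use the following condition.

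**(N)** The $\xi_j$ are Gaussian, and $\sum_j\sigma_j^{-2}e^{-2N|y_j|}\le\varepsilon^{-1+o(1)}$ for some fixed $N$.

It holds, for example, for an equidistant design on $[-\log n,\log n]$ with $\sigma_j=\sigma e^{-b|y_j|}$, $\sigma>0$, $b\ge0$ and $\varepsilon=(\log n)^2/n$.

THEOREM 5.4. *Let $d\in\{1,2\}$, $p\ge1$ and $\overline r=r(\overline a,\overline\alpha,\overline\eta)$. Under $\mathbb P$,*

$$\liminf_{n\to\infty}\ \inf_{\widehat\alpha}\ \sup_{\mathcal A_d}\ \overline r^{\,-p}\,\mathrm E|\widehat\alpha-\alpha|^p\ge1,$$

*where $\widehat\alpha$ ranges over all estimators. The same holds under $\mathbb Q$ if (N) holds, $\kappa<\overline\alpha$, and $M$ exceeds a constant depending only on $\Delta$ and the other parameters of the class.*

COROLLARY 5.5. *Under the conditions of Theorem 5.4, the minimax risk $\mathcal R_d=\inf_{\widehat\alpha}\sup_{\mathcal A_d}(\mathrm E|\widehat\alpha-\alpha|^p)^{1/p}$ satisfies*

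$$\mathcal R_1\sim C_*\kappa L\Big(\frac{2\overline\eta\Delta}{(1-2\rho\kappa/\overline\alpha)\log(1/\varepsilon)}\Big)^{\kappa/\overline\alpha},\qquad\mathcal R_2\sim K_2(\overline\alpha,\kappa)\,L\Big(\frac{\overline a^2\Delta}{\log(1/\varepsilon)}\Big)^{\kappa/2}.$$

REMARK 5.1. The lower bound has to vary $\eta$ together with $\alpha$. If $d=1$, $\Delta=1$ and $\eta$ is known, Lemma 4.1 shows that $\log(\widetilde\Lambda(\widehat V)/\eta)/\log\widehat V$ has error $O(U^{-\kappa}/\log U)$ on $\Omega$. Two hypotheses with a common $\eta$, as in Belomestny (2010), therefore cannot reach the minimax rate.

REMARK 5.2. For $\Delta=1/n$ and $\kappa<\underline\alpha/2$, the first formula gives the exact risk from high-frequency data on $[0,1]$. Its order is $(n\log n)^{-\kappa/\overline\alpha}$. We make no claim for $\Delta\to0$ in the presence of a diffusion part.

**6. Adaptive procedure.** The only class parameter used by $\widetilde\alpha_\kappa$ is $\kappa$. To remove it, put $k_j=jh$ for $1\le j\le J=\lceil h^{-2}\rceil$. Let $\widehat\jmath$ be the smallest $j<J$ such that

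$$|\widetilde\alpha_{k_{j+1}}-\widetilde\alpha_{k_j}|>\widehat V^{-k_j},$$

and let $\widehat\jmath=J$ if there is none. Define $\widehat\alpha_*=\widetilde\alpha_{k_{\widehat\jmath}}$. This estimator depends only on $\widetilde\phi$, $\varepsilon$ and $d$.

THEOREM 6.1. *Under $\mathbb P$ and under $\mathbb Q$, for $d=1,2$, every $p\ge1$ and every choice of parameters allowed in Sections 2 and 3,*

$$\limsup_{n\to\infty}\ \sup_{\mathcal A_d}\ r^{-p}\,\mathrm E|\widehat\alpha_*-\alpha|^p\le1.$$

*In particular, for each $d$, the estimator $\widehat\alpha_*$ attains the risk in Corollary 5.5 on all the classes simultaneously.*

The rule need not estimate $\kappa$ consistently. The proof shows that it either stops close to $\kappa$, or continues through estimates whose differences are negligible.

REMARK 6.1. The normalization $r$ is that of the true model. If $d=2$ is used when in fact $a=0$, the estimator still attains the pure-jump rate, with $K_2$ in place of $K_1$. The $o(1)$ terms in our proofs decay slowly, and we make no claim about small samples.

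## APPENDIX

**A.1. Proof of Lemma 4.1.** Define $U^+$ by $\Lambda_0(U^+)=2\ell$. By (4.1) and (4.2), $U^+\asymp U$ and $\mathcal G\cap[1,U^+]$ has $O(\ell^2)$ points. Let $\Omega$ be the event that $|\widetilde\phi-\phi|\le e^{-\ell+\sqrt\ell}$ at all these points.

Under $\mathbb P$, Hoeffding's inequality gives $\mathrm P(\Omega^c)\lesssim\ell^2\exp(-e^{2\sqrt\ell}/4)$. This suffices because $\log U=O(\ell)$.

Under $\mathbb Q$, put–call parity gives $O(y)=\mathrm Eg(y-X_\Delta)-g(y)$, where $g(y)=(1-e^{-y})^+$. Hence $O$ is $1$-Lipschitz. Also $0\le O(y)\le\min(1,e^{-y},Me^y)$. Taking the Fourier transform of $O'$ yields the pricing identity [cf. Belomestny and Reiß (2006)]

$$\phi(u)=1-u(u+\mathrm i)\int e^{\mathrm iuy}O(y)\,dy.\tag{A.1}$$

For $u\ge1$, the Riemann sum for this integral has error at most $u\sum_j\delta_j^2+(1+M)e^{-A}$. Thus $\mathrm E|\widetilde\phi(u)-\phi(u)|^2\lesssim u^6\varepsilon$. Since $U\le\ell^C$, Chebyshev's inequality gives $\mathrm P(\Omega^c)\le\ell^Ce^{-2\sqrt\ell}$, which suffices.

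Next we claim that

$$\sup_{1\le u\le U^+}|\Lambda(u)-\Lambda_0(u)|\lesssim1+\ell U^{-\kappa}=o(\ell).$$

For $u\ge u_*$ this follows from (2.1). For $u<u_*$ use $\sqrt{\Psi(u)}\le\sqrt{\Psi(u+u_*)}+\sqrt{\Psi(u_*)}$, which holds because $\sqrt\Psi$ is even and subadditive.

Fix $\delta\in(0,1/2)$. On $\Omega$, the error $|\widetilde\phi-\phi|$ at grid points up to $U^+$ is at most $e^{-x-\sqrt\ell}$. At these points we therefore have $|\widetilde\phi|\ge e^{-x}$ if $\Lambda_0\le(1-\delta)x$, and $|\widetilde\phi|<e^{-x}$ if $\Lambda_0\ge(1+\delta)x$. Consecutive grid values of $\Lambda_0$ differ by a factor of at most $e^{2/\ell}$. This proves the first assertion and shows that $\widehat U(x)<U^+$.

At grid points $u\le\widehat U(x)$ we have

$$\big||\phi(u)|/|\widetilde\phi(u)|-1\big|\le e^{x-\ell+\sqrt\ell}\le\tfrac12.$$

Taking logarithms gives the second assertion. □

**A.2. Proof of Lemma 5.1.** (i) Take a sequence of parameters and designs with $B\le C$. Pass to a subsequence along which the parameters and weights converge and each $t_i$ converges in $[0,\infty]$. Since $|w_i|\le Ce^{-\kappa t_i}$, nodes that tend to infinity contribute nothing to the limit of $\sum_iw_iq(t_i)$.

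The finite limit nodes thus carry a signed measure that integrates $t$ to one and annihilates $1$, as well as $e^{-\gamma t}$ if $d=2$. A nonzero measure annihilating these $d$ functions has at least $d+1$ atoms. So the limit nodes are finite and distinct. The other assertions follow from the continuity of $B$.

(ii) For $t\ge0$, let $S_t\subset\mathbb R^d$ be the closed convex set of coefficients $b_0$, or $(b_0,b_1)$, for which the function (5.1) with slope $K_d$ satisfies $|q(t)|\le e^{\kappa t}$.

Take $0\le s_0<\dots<s_d$, and let $w$ be the weights of the design $t_i=s_i-s_0$. Translation preserves the form (5.1) and the slope, so $\sum_iw_iq(s_i)$ is the slope of $q$. In particular, if $q$ vanishes at all $s_i$, then its slope is zero, and hence $q=0$. We can therefore interpolate the values $q(s_i)=\operatorname{sign}(w_i)e^{\kappa s_i}$.

The interpolant has slope $e^{\kappa s_0}B(\mathbf t;\alpha,\kappa)\ge K_d$. Scaling it down shows that $S_{s_0}\cap\dots\cap S_{s_d}\ne\emptyset$. By Helly's theorem, every finite family of the sets $S_t$ has a common point. The intersection of $d$ distinct ones is compact, so all of them have a common point. The coefficients are uniformly bounded because $q(0)$, $q(1)$ and $K_d$ are.

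(iii) For $d=1$ we have $B=\kappa(1+y)/\log y$ with $y=e^{\kappa t_1}>1$. The minimum occurs where $y\log y=1+y$, and it equals $\kappa C_*$. For $d=2$ each $|w_i|$ increases with $\vartheta$, and

$$\vartheta=\int_0^{t_2-t_1}e^{-\gamma y}\,dy\Big/\int_0^{t_1}e^{\gamma y}\,dy$$

decreases with $\gamma$. □

**A.3. Proof of Lemma 5.2.** For $d=1$, the estimate before projection equals $\alpha+t_1^{-1}\log\big((1+\theta_0)/(1+\theta_1)\big)$. Both claims follow.

For $d=2$ put

$$f(\gamma)=\log\int_0^{t_2-t_1}e^{\gamma y}\,dy-\log\int_{-t_1}^0e^{\gamma y}\,dy.$$

Then $f'(\gamma)\ge(t_2-t_1)/2$ for $\gamma\ge0$, and (5.2) reads

$$f(2-\beta)=\log\frac{e^{\gamma t_2}(1+\theta_2)-e^{\gamma t_1}(1+\theta_1)}{e^{\gamma t_1}(1+\theta_1)-(1+\theta_0)}.$$

At $\theta=0$ the right side is $f(\gamma)$. The relative change caused by $\theta$ in the numerator and in the denominator is at most $2|\theta|/(1-e^{-\gamma h})\lesssim|\theta|/h$. Since $\alpha$ stays in a compact subset of $(0,2)$, this proves (ii).

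By the implicit function theorem, $\beta$ is smooth in $(\theta,\alpha,\mathbf t)$ near $\theta=0$. For small $b_0,b,b_1$, the choice

$$\theta_i=(1+b_0)e^{bt_i}-1+b_1e^{-\gamma t_i}$$

gives exactly $\beta=\alpha-b$. Differentiating in $(b_0,b,b_1)$ shows that $-\nabla_\theta\beta$ at $\theta=0$ satisfies the equations defining $w$. Taylor's formula gives (i). □

**A.4. Proof of Theorem 5.3.** We prove the following two bounds on $\Omega$, uniformly in $k$:

$$|\widetilde\alpha_k-\alpha|\le e^{C/h}\big(\widehat V^{-\kappa}+\widehat V^{-k-h}\big),\qquad0<k\le\kappa+2h,\tag{A.2}$$

$$|\widetilde\alpha_k-\alpha|\le(1+o(1))\,r,\qquad\kappa-h\le k\le\kappa+2h.\tag{A.3}$$

The theorem follows from (A.3), since the error never exceeds $2$, $r\asymp U^{-\kappa}$, and $\mathrm P(\Omega^c)=o(U^{-p\kappa})$.

Lemma 4.1 and (4.1) give $\widehat V\asymp U$. For $0<k\le\kappa+2h$, (4.2) then gives

$$\lambda-o(\ell)\le x(k)\le\ell-2\sqrt\ell.$$

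So Lemma 4.1 applies at level $x(k)$, and $\widehat U(x(k))\asymp U$. For designs in $\mathcal T$ we have $e^{t_i}\le e^{2/h}=\ell^{o(1)}$. The $u_i$ are therefore grid points above $u_*$. From (2.1), Lemma 4.1 and $\Delta U^\alpha\gtrsim1$ we obtain

$$|\theta_i|\le Le^{\kappa t_i}\,\widehat U(x(k))^{-\kappa}+Ce^{2t_i}e^{-\sqrt\ell}\,\widehat V^{-k-h}.\tag{A.4}$$

This is $o(h^2)$, so Lemma 5.2(ii) gives (A.2). The same argument at level $\ell/2$ gives $\check\alpha-\alpha=o(1)$.

Now let $\kappa-h\le k\le\kappa+2h$. By Lemma 5.1(i), the unrestricted minimizers of $B(\,\cdot\,;\check\alpha,k)$ lie in a fixed compact set. Rounding one of them to $\ell^{-1}\mathbb Z$ gives an element of $\mathcal T$. Hence

$$B(\mathbf t(k);\check\alpha,k)\le K_d(\check\alpha,k)+o(1).$$

By Lemma 5.1(i) again, $\mathbf t(k)$ lies in a fixed compact set. Uniform continuity then gives $B(\mathbf t(k);\alpha,\kappa)=K_d(\alpha,\kappa)+o(1)$.

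Moreover, $x(k)=\lambda+o(\ell)$, so $\widehat U(x(k))\sim U$. The last term in (A.4) is $o(U^{-\kappa})$ because $k+h\ge\kappa$. Lemma 5.2(i) now gives (A.3). □

**A.5. Proof of Theorem 5.4.**

*Step 1: the hypotheses.* Put $\overline U=U(\overline a,\overline\alpha,\overline\eta)$ and $\omega=1/\log\overline U$. We perturb the model with parameters

$$\alpha=\overline\alpha-\omega^2,\qquad\eta=\overline\eta-\omega,\qquad a=(1-\omega)\overline a.$$

For this model $U\sim\overline U$ and $r\sim\overline r$. Indeed, $U=(\lambda/(\Delta\eta))^{1/\alpha}$ if $d=1$, and $U\sim(2\ell/(\Delta a^2))^{1/2}$ if $d=2$.

Fix $s\in(0,1)$. Constants may now depend on $s$. Let $q(t)=b_0+Kt+b_1e^{-\gamma t}$ be the function from Lemma 5.1(ii), with $K=K_d(\alpha,\kappa)$. Put

$$W=s^{-3}U,\qquad z=sLW^{-\kappa},$$

$$\alpha_\pm=\alpha\mp zK,\qquad\eta_\pm=\eta(1\pm zb_0)W^{\pm zK},\qquad a_\pm^2=a^2\pm2zb_1\eta W^{\alpha-2}.$$

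Since $z\log W=o(\omega^2)$, these parameters lie in the permitted ranges. Let

$$\Psi_0(u)=\frac{a^2u^2}2+\eta|u|^\alpha,\qquad P_\pm(u)=\frac{a_\pm^2u^2}2+\eta_\pm|u|^{\alpha_\pm}.$$

Then $(P_\pm-\Psi_0)(Wv)=\eta W^\alpha D_\pm(v)$, where

$$D_\pm(v)=(1\pm zb_0)|v|^{\alpha_\pm}-|v|^\alpha\pm zb_1v^2.$$

Choose a smooth even function $\chi:\mathbb R\to[0,1]$ that vanishes on $[-s,s]$ and equals one outside $(-1,1)$. Define

$$\Psi_\pm(u)=\Psi_0(u)+\chi(u/W)\big(P_\pm(u)-\Psi_0(u)\big).$$

The mean value theorem in $z$ gives $|D_\pm|\le Cz$ on $[-1,1]$, and

$$|(\chi D_\pm)^{(j)}(v)|\le Cz|v|^{2-j}\log(2+|v|),\qquad|v|\ge s,\quad0\le j\le4.\tag{A.5}$$

In particular, $P_\pm(U)\sim\Psi_0(U)$. Each $\Psi_\pm$ lies between $\Psi_0$ and $P_\pm$, so (4.1) yields

$$\Delta\min\{\Psi_0(u),\Psi_\pm(u)\}\ge(1-o(1))\,\lambda\,(|u|/U)^{\underline\alpha},\qquad|u|\ge U.\tag{A.6}$$

*Step 2: the functions $-\Psi_\pm$ are Lévy exponents.* For $0<\beta<2$,

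$$|v|^\beta=\int(1-\cos vx)\,c_\beta|x|^{-1-\beta}dx,\qquad c_\beta=\pi^{-1}\Gamma(1+\beta)\sin(\pi\beta/2).$$

Both $c_\alpha$ and $c_{\alpha_\pm}$ are at least $c\omega^2$, even when $\overline\alpha=2$. Recall that $z=o(\omega^2)$. Let $\mathbf F^{-1}$ denote the inverse Fourier transform, and put

$$g_\pm=\mathbf F^{-1}[(1-\chi)D_\pm],\qquad m_\pm(x)=(1\pm zb_0)c_{\alpha_\pm}|x|^{-1-\alpha_\pm}+g_\pm(x).$$

The functions $g_\pm$ are real and even, and $|g_\pm|\le Cz$. Thus $m_\pm>0$ for $0<|x|\le1$.

Away from the origin, the tempered distribution $\mathbf F^{-1}[|v|^\beta]$ equals $-c_\beta|x|^{-1-\beta}$, and $\mathbf F^{-1}[v^2]$ vanishes. Therefore

$$m_\pm(x)=c_\alpha|x|^{-1-\alpha}-\mathbf F^{-1}[\chi D_\pm](x),\qquad x\ne0.$$

By (A.5) with $j=4$, the last term has modulus at most $Cz|x|^{-4}$. Hence $m_\pm>0$ also for $|x|\ge1$, and $g_\pm$ is integrable. Since $D_\pm(0)=0$, Fourier inversion gives

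$$\int(1-\cos vx)\,m_\pm(x)\,dx=(1\pm zb_0)|v|^{\alpha_\pm}-(1-\chi(v))D_\pm(v).$$

It follows that $-\Psi_\pm$ is the exponent of the symmetric Lévy process with volatility $a_\pm$ and Lévy density $\nu_\pm(x)=\eta W^{1+\alpha}m_\pm(Wx)$.

*Step 3: the remainder condition.* Let $\tau_\pm$ be the function in (2.1) corresponding to $\Psi_\pm$ and $(a_\pm,\alpha_\pm,\eta_\pm)$. It equals one for $u\ge W$. For $u=We^{-t}$ with $0\le t\le\log W$,

$$\begin{aligned}|\tau_\pm(u)-1|&\le\frac{|(1\pm zb_0)e^{\pm zKt}-1\pm zb_1e^{-\gamma t}|}{(1\pm zb_0)e^{\pm zKt}}\\&\le(1+o(1))\,z|q(t)|+Cz^2(1+t)^2.\end{aligned}$$

Now use $|q(t)|\le\min\{e^{\kappa t},C(1+t)\}$, $(1+t)^2\le Ce^{\kappa t}$ and $ze^{\kappa t}=sLu^{-\kappa}$. We obtain

$$|\tau_\pm(u)-1|\le\min\big\{(s+o(1))Lu^{-\kappa},\ Cz\log W\big\},\qquad u\ge1.\tag{A.7}$$

So both processes belong to $\mathcal A_d$ in the time series model.

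*Step 4: time series data.* Let $p_0$ and $p_\pm$ be the densities of $Z=WX_\Delta$ under the exponents $-\Psi_0$ and $-\Psi_\pm$. We first bound $p_0$ from below.

By (4.2), the Lévy density of $Z$ under $-\Psi_0$ satisfies

$$\Delta\eta W^\alpha c_\alpha|x|^{-1-\alpha}\ge\nu_*(x):=c\ell^{-2}(1+|x|)^{-3}.$$

Write $Z=Z'+Z''$ with independent symmetric summands, where $Z''$ is compound Poisson with Lévy density $\nu_*$. For $|v|\le1$,

$$1-\mathrm Ee^{\mathrm ivZ'}\le\Delta\Psi_0(Wv)\le C\ell|v|^{\underline\alpha}.$$

The truncation inequality $\mathrm P(|Z'|>T)\le(T/2)\int_{-2/T}^{2/T}(1-\mathrm Ee^{\mathrm ivZ'})\,dv$ gives $\mathrm P(|Z'|\le\ell^{2/\underline\alpha})\ge1/2$. Keeping only the event that $Z''$ has exactly one jump, we get

$$p_0(x)\ge e^{-1}\,\mathrm E\nu_*(x-Z')\ge\ell^{-C}(1+x^4)^{-1}.$$

The Fourier transform of $p_\pm-p_0$ is

$$f_\pm(v)=-\Delta\eta W^\alpha(\chi D_\pm)(v)\int_0^1\exp\big\{-\Delta[y\Psi_\pm+(1-y)\Psi_0](Wv)\big\}\,dy.$$

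It is smooth and vanishes on $[-s,s]$. Since $\Delta\Psi_0(W)\lesssim\ell$, (A.5) and (A.6) give

$$|f_\pm(v)|+|f_\pm''(v)|\le Cz\ell^3(1+|v|)^C\exp\big\{-(1-o(1))\lambda(|v|/s^3)^{\underline\alpha}\big\},\qquad|v|\ge s.$$

In this range $(|v|/s^3)^{\underline\alpha}\ge s^{-2\underline\alpha}>1$. By Plancherel's identity, for some $c>0$,

$$\int\frac{(p_\pm-p_0)^2}{p_0}\le\ell^C\int\big(|f_\pm|^2+|f_\pm''|^2\big)\le z^2e^{-2(1+c)\lambda}.$$

By (4.2), $nz^2=e^{2\lambda+o(\ell)}$. Both chi-square divergences are therefore $o(1/n)$. Hence the total variation distance between the laws of the sample under the two hypotheses tends to zero.

*Step 5: martingale models.* For option data we must temper the Lévy measures without revealing their difference at low frequencies. Let $\varphi_1$ be the probability density proportional to $e^{-u^4}$, and let $G_1$ be its characteristic function. For $R\ge1$ put

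$$\varphi(u)=R(\varphi_1*\varphi_1)(Ru),\qquad G(x)=G_1(x/R)^2.$$

Then $G$ is the characteristic function of $\varphi$, and $0\le G\le1$. Both $\varphi_1$ and $\varphi$ are entire, and in every fixed horizontal strip they are bounded by $Ce^{-c|\operatorname{Re}\zeta|^4}$. A contour shift shows that $G$ decays faster than every exponential.

Replace $\nu_\pm$ by $G\nu_\pm$, keep $a_\pm$, and write $\Psi_\pm^\circ$ and $\tau_\pm^\circ$ for the resulting functions. Fubini's theorem gives

$$\Psi_\pm^\circ(u)=(\Psi_\pm*\varphi)(u)-(\Psi_\pm*\varphi)(0).\tag{A.8}$$

We have $\Psi_\pm(u)\le(\overline\eta+\overline a^2)(|u|^{\underline\alpha}+u^2)$. Consequently, with a constant $C_0$ independent of $s$ and $R$,

$$\int(x^2\wedge1)\nu_\pm\le C_0,\qquad0\le\Psi_\pm-\Psi_\pm^\circ\le2\int(1-G)\nu_\pm\le2\int\Psi_\pm\varphi\le C_0R^{-\underline\alpha}.$$

Fix $R$ so that $C_0R^{-\underline\alpha}\le L\underline\eta/2$. Then $|\tau_\pm^\circ(u)-\tau_\pm(u)|\le(L/2)u^{-\alpha_\pm}$, and $\alpha_\pm\to\overline\alpha>\kappa$.

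For $1\le u\le\sqrt W$, the second bound in (A.7) is $o(u^{-\kappa})$. For $u\ge\sqrt W$, use the first bound in (A.7) together with $u^{-\alpha_\pm}=o(u^{-\kappa})$. In both ranges $|\tau^\circ_\pm(u)-1|\le Lu^{-\kappa}$.

The functions $\Psi_\pm^\circ$ are entire, and

$$-\Psi_\pm^\circ(\mathrm iy)=\frac{a_\pm^2y^2}2+\int(\cosh yx-1)\,G(x)\nu_\pm(x)\,dx$$

is bounded for $y$ in bounded sets, uniformly in $n$ and $s$. Take the exponents

$$\psi_\pm(\zeta)=\mathrm i\zeta\,\Psi_\pm^\circ(\mathrm i)-\Psi_\pm^\circ(\zeta).$$

They satisfy $\psi_\pm(-\mathrm i)=0$, which is the martingale condition. Also $\mathrm Ee^{-X_\Delta}=e^{-2\Delta\Psi_\pm^\circ(\mathrm i)}$ is bounded independently of $s$. Both models thus belong to $\mathcal A_d$ when $M$ is large enough.

*Step 6: option data.* We may take $N\ge2$ in (N). Let $\zeta=u+\mathrm iy$ with $|y|\le N$, and put $\phi_\pm=e^{\Delta\psi_\pm}$. The inequality

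$$1-\cos ux\cosh yx\ge(1-\cos ux)-(\cosh yx-1)$$

and the bounds of Step 5 give

$$|\phi_\pm(\zeta)|\le Ce^{-\Delta\Psi_\pm(u)}.\tag{A.9}$$

The function $H=\Psi_+-\Psi_-$ vanishes on $[-sW,sW]$ and satisfies $|H(u)|\le Cu^2$. By (A.8) and analytic continuation,

$$\Psi_+^\circ(\zeta)-\Psi_-^\circ(\zeta)=(H*\varphi)(\zeta)-(H*\varphi)(0).$$

For $|u|\le s^2W$ the right side is $O(e^{-cW^4})$. This includes $\zeta=\mathrm i$, so it also controls the difference of the drifts. Since $W^2\gtrsim\ell$, we get $|\phi_+(\zeta)-\phi_-(\zeta)|\le e^{-c\ell^2}$ in this range.

For $|u|\ge s^2W=U/s$ we use (A.9) and (A.6). Here $\lambda=\ell$ and $U\le\ell^C$. The two ranges together give, for some $c>0$,

$$\sup_{|y|\le N}\int|\phi_+-\phi_-|(u+\mathrm iy)\,du\le e^{-(1+c)\ell}.$$

By (A.1), the Fourier transform of $O_+-O_-$ is $(\phi_--\phi_+)(\zeta)/(\zeta(\zeta+\mathrm i))$. This function is entire, because $\phi_\pm(0)=\phi_\pm(-\mathrm i)=1$. Moving the inversion contour to $\operatorname{Im}\zeta=\pm N$, as (A.9) permits, gives

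$$|O_+(y)-O_-(y)|\le e^{-N|y|}e^{-(1+c)\ell},\qquad y\in\mathbb R.$$

The Kullback–Leibler divergence between the two Gaussian samples is therefore

$$\sum_j\frac{(O_+(y_j)-O_-(y_j))^2}{2\sigma_j^2}\le\varepsilon^{1+c}\sum_j\sigma_j^{-2}e^{-2N|y_j|}\to0.$$

Again the total variation distance tends to zero.

*Step 7: conclusion.* For every real $y$ and $p\ge1$,

$$|y-\alpha_+|^p+|y-\alpha_-|^p\ge2(zK)^p.$$

Put $y=\widehat\alpha$ and integrate against the minimum of the two sample laws, which has mass $1-o(1)$. For every estimator, this gives

$$\max_\pm\mathrm E_\pm|\widehat\alpha-\alpha_\pm|^p\ge(1-o(1))(zK)^p=(1-o(1))\,s^{(1+3\kappa)p}\,\overline r^{\,p}.$$

Let $n\to\infty$ and then $s\uparrow1$. □

**A.6. Proof of Corollary 5.5.** For large $n$, the frequency $U$ decreases in each of $a,\alpha,\eta$. If $\rho=0$, this follows from $\Lambda_0(U)=\ell$ and $U>1$. If $\rho>0$, then $U=(\lambda/(\Delta\eta))^{1/\alpha}$ and

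$$\partial_\alpha\log U=-\alpha^{-1}\log U+O(1)<0.$$

With Lemma 5.1(iii) this gives $\sup_{\mathcal A_d}r\le\overline r$. Theorems 5.3 and 5.4 then give $\mathcal R_d\sim\overline r$. It remains to insert $K_1=C_*\kappa$ and the expressions for $U$ from Step 1 of A.5. □

**A.7. Proof of Theorem 6.1.** As in A.4, it suffices to prove $|\widehat\alpha_*-\alpha|\le(1+o(1))r$ on $\Omega$. On this event $\widehat V\asymp U$ and

$$h\log\widehat V\gtrsim h\log\ell=h^{-2}.$$

Hence $e^{C/h}\widehat V^{-h}\to0$ for every $C$. If $k_j\le\kappa-h$, then (A.2) gives

$$|\widetilde\alpha_{k_{j+1}}-\widetilde\alpha_{k_j}|\le4e^{C/h}\widehat V^{-k_j-h}\le\widehat V^{-k_j}.$$

The rule does not stop at such an index, so $k_{\widehat\jmath}>\kappa-h$.

Let $j_*$ be the first index with $k_{j_*}\ge\kappa+h$. Then $j_*<J$ and $k_{j_*}\le\kappa+2h$. If $\widehat\jmath\le j_*$, then (A.3) applies directly to $\widehat\alpha_*$. If $\widehat\jmath>j_*$, the stopping rule gives

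$$|\widehat\alpha_*-\widetilde\alpha_{k_{j_*}}|\le\sum_{j\ge j_*}\widehat V^{-jh}\le\frac{\widehat V^{-\kappa-h}}{1-\widehat V^{-h}}=o(r),$$

and (A.3) applies to $\widetilde\alpha_{k_{j_*}}$. □
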